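# A product formula for strict ramified recursion: a short proof of Marion's characterization of DTIME(nᵏ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marion proved that strict ramified recursion with tiers $0,\dots,k$ defines exactly the functions computable in time $O(n^k)$ on register machines. We give a short, self-contained proof of a sharper statement. For any assignment of tiers to the arguments, the definable functions with output of tier $0$ are exactly those computable in time $O(n_1\cdots n_k)$. Here $n_j$ is one plus the total length of the arguments of tier at least $j$. This product serves as the induction invariant in one direction and as the clock in the other.

## 1. Known results and what is new

Bellantoni and Cook [1] and Leivant [3] characterized polynomial time by recursion on tiered data. Leivant also captured each class $\mathrm{DTIME}(n^k)$ by counting nested recursions. Covino and Pani [2] captured these classes by a hierarchy of programs in another language.

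Marion [4] showed that the number of tiers alone determines the exponent, provided that each recursion argument has a strictly higher tier than its parameters and that recursion returns tier $0$. His main theorem [4, §4.2] states that the resulting algebras $\mathcal I_k$ satisfy
$$\mathcal I_k=\mathrm{DTIME}(n^k)\qquad\text{for every }k\ge0.$$
His proof is the only one I know for these algebras. It builds iterators for monomials, then for univariate polynomials, then for sums of univariate polynomials. For the converse, it bounds the degree of the running time by induction on $k$, with a case analysis of definitions at each level.

The new ingredient here is one explicit weight. For a list $x=(x_1,\dots,x_p)$ of words with tiers $t_1,\dots,t_p$, put
$$n_j(x)=1+\sum_{i:\ t_i\ge j}|x_i|\quad(j\ge1),\qquad\qquad N_k(x)=n_1(x)\cdots n_k(x).$$
Thus $N_0=1$, and words of tier $0$ are never counted.

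> **Theorem.** Let $k\ge0$ and $t_1,\dots,t_p\in\{0,\dots,k\}$. A function $f$ with arguments of tiers $t_1,\dots,t_p$ and output of tier $0$ belongs to $\mathcal I_k$ if and only if a register machine computes $f(x)$ in $O(N_k(x))$ steps.

For example, for arguments $u,v,w$ of tiers $2,1,0$, the time bound is $O((1+|u|)(1+|u|+|v|))$. Marion's theorem, for all $k$ and any number of inputs and outputs, follows at once (§5). The proof is one structural induction (§3) and one clock construction (§4). It uses no cited result.

Two ideas are inherited from [1, 3, 4]: tier-$0$ data should not affect the running time, and a machine is simulated by iterating its transition function. The recursion $R$ in §4 is the loop behind Marion's functions $F_k$. Clocking a simulation by nested loops goes back at least to Meyer and Ritchie [5].

## 2. Definitions

We use the definitions of [4]. Let $W=\{a,b\}^*$, with empty word $\varepsilon$, and let $\sigma$ range over $\{a,b\}$.

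**Machines.** A register machine has finitely many states and finitely many registers, each holding a word. Each state carries one instruction, which costs one step. The instructions are:

- $X:=\sigma X$;
- $X:=Y$;
- $X:=\mathrm{pred}(X)$, which deletes the first letter, if there is one;
- a jump to one of three states, according as $X$ is empty, begins with $a$, or begins with $b$.

Inputs and outputs occupy designated registers. All registers other than the inputs start empty.

The class $\mathrm{DTIME}(n^k)$ consists of the functions $W^p\to W^q$ computable in $O(1+\sum_i|x_i|^k)$ steps. Since $p$ and $k$ are fixed, this bound is equivalent to $O((1+\sum_i|x_i|)^k)$.

**The algebra.** Let $W(t)$ be a copy of $W$, the words of *tier* $t$. A function takes a list of words of prescribed tiers and returns a tuple of words of one prescribed tier. The algebra $\mathcal I_k$ uses the tiers $0,\dots,k$ and is generated as follows.

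1. *Basic functions.* At each tier these are $\varepsilon$, the successors $u\mapsto\sigma u$, tupling and projections. We also list here the *downcasts*, the identity maps $W(t)\to W(s)$ for $s\le t$, which [4] applies implicitly.

2. *Composition.* $f(x)=h(g_1(x),\dots,g_m(x))$, with matching tiers.

3. *Flat recursion.*
$$f(\varepsilon,y)=h_\varepsilon(y),\qquad f(\sigma u,y)=h_\sigma(u,y),$$
where $u$ and the output are words of the same tier.

4. *$t$-ramified recursion*, for $1\le t\le k$.
$$f(\varepsilon,y)=h_\varepsilon(y),\qquad f(\sigma u,y)=h_\sigma(y,f(u,y)),$$
where $u$ has tier $t$, every entry of the list $y$ has tier less than $t$, and the output has tier $0$.

Tiers are erased when a tiered function is compared with a machine.

## 3. Definable functions run in time $O(N_k)$

Fix $k$ and write $N=N_k$. We show by induction on its definition that every $f\in\mathcal I_k$, whatever its output tier, has two properties:

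- **(S)** $n_j(f(x))=O(n_j(x))$ for $1\le j\le k$;
- **(T)** some program computes $f(x)$ in $O(N(x))$ steps.

The implied constants depend only on the definition of $f$.

Each subprogram has its own registers. On entry it receives copies of its arguments and clears its other registers by copying from a permanently empty one. Since a copy costs one step, a call has constant overhead.

**Basic functions.** A constant number of instructions suffices, which gives (T). Each output word is either empty or an input word of the same or a higher tier, with at most one letter added. This gives (S).

**Composition.** Let $z$ be the list $(g_1(x),\dots,g_m(x))$. By (T) for the $g_i$, it is computed in $O(N(x))$ steps. By (S) for the $g_i$, we have $n_j(z)=O(n_j(x))$ for each $j$, and hence $N(z)=O(N(x))$. So (S) and (T) for $h$ at $z$ give (S) and (T) for $f$ at $x$.

**Flat recursion.** After one jump and at most one $\mathrm{pred}$, the program calls $h_\varepsilon$, $h_a$ or $h_b$ on a list for which no $n_j$ has increased. Both properties are inherited.

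**$t$-ramified recursion.** The output has tier $0$, so $n_j(f(u,y))=1$ and (S) holds.

To compute $f(u,y)$, first reverse $u$ by moving its letters one at a time into an empty register. This takes $O(1+|u|)$ steps. Set $z:=h_\varepsilon(y)$. Then, for each letter $\sigma$ of the reversed word in turn, set $z:=h_\sigma(y,z)$.

Since $z$ has tier $0$, we always have $N(y,z)=N(y)$. The total time is therefore $O((1+|u|)\,N(y))$.

All tiers in $y$ are less than $t$. So adjoining $u$ to $y$ raises the factor $n_t$ from $1$ to $1+|u|$, and it lowers no other factor. Hence
$$(1+|u|)\,N(y)\le N(u,y),$$
which gives (T). ∎

## 4. Functions that run in time $O(N_k)$ are definable

**Clock lemma.** *Let $g:W(0)^m\to W(0)^m$ be in $\mathcal I_0$. For any assignment of tiers at most $k$ to the list $x$, the function $(x,z)\mapsto g^{N_k(x)}(z)$ is in $\mathcal I_k$.*

*Proof.* We use induction on $k$. For $k=0$ the function is $g(z)$.

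Let $k>0$. Let $u_1,\dots,u_r$ be the entries of $x$ of tier $k$, where possibly $r=0$. Let $x'$ be $x$ with these entries downcast to tier $k-1$. This leaves $n_j$ unchanged for $j<k$, so
$$N_k(x)=(1+|u_1|+\dots+|u_r|)\,N_{k-1}(x').$$

By induction, $H(x',z)=g^{N_{k-1}(x')}(z)$ is in $\mathcal I_{k-1}\subseteq\mathcal I_k$. All its arguments have tier less than $k$, so
$$R(\varepsilon,x',z)=z,\qquad R(\sigma u,x',z)=H(x',R(u,x',z))$$
is a $k$-ramified recursion. The map $R(u,x',\cdot)$ applies $H(x',\cdot)$ exactly $|u|$ times. Therefore the composition
$$R(u_1,x',\ \cdots\ R(u_r,x',H(x',z))\cdots)$$
equals $g^{N_k(x)}(z)$. ∎

Now let a machine compute $f(x)$ in at most $C\,N_k(x)$ steps, where $C$ is a positive integer. Represent halting by an extra state in which nothing changes. Number the states, and code state $i$ by the word $a^i$. A configuration is then a tuple of tier-$0$ words: the state code $s$, followed by the register contents.

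The transition map $\mathrm{next}$ on configurations is definable in $\mathcal I_0$. Indeed, flat recursion defines $\mathrm{pred}$. It also defines $\mathrm{case}(w,v_\varepsilon,v_a,v_b)$, which selects one of its last three arguments according to how $w$ begins. The state number is the least $i$ with $\mathrm{pred}^i(s)=\varepsilon$, so a fixed nest of $\mathrm{case}$ terms distinguishes the states. In a given state, each component of the next configuration is one of the following:

- a constant;
- $X$, $\sigma X$ or $\mathrm{pred}(X)$, for some register $X$;
- a $\mathrm{case}$ on a register, choosing among three constants.

Tupling these components gives $\mathrm{next}$.

The initial configuration $\mathrm{init}(x)$ consists of constants and downcast inputs. Apply the clock lemma to the fixed composition $g=\mathrm{next}^C$. It shows that the final configuration
$$\mathrm{next}^{\,C N_k(x)}(\mathrm{init}(x))$$
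is a function of $x$ in $\mathcal I_k$. Projecting onto the output registers gives $f$. This completes the proof of the Theorem. ∎

## 5. Marion's theorem

**Corollary.** *For every $k\ge0$, $\mathcal I_k=\mathrm{DTIME}(n^k)$.*

*Proof.* We always have $N_k(x)\le(1+\sum_i|x_i|)^k$, so §3 gives $\mathcal I_k\subseteq\mathrm{DTIME}(n^k)$. Equality holds when all arguments are given tier $k$, so §4 gives the reverse inclusion. ∎

## 6. Comparison with the original proof

**Simulation.** The proof in [4, §4.1] uses three iterator lemmas. They are proved by inductions on the tier and the word length, on the degree and the leading coefficient, and on the number of variables. The clock lemma replaces all three. There is no need to represent a given polynomial, because a halted machine can idle. The $1$ in each factor $n_j$ takes care of empty inputs, and the constant $C$ is absorbed into $g$.

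**Time bound.** Section 3 needs no induction on $k$ and no split of composition by output tier. It also avoids a point that [4] passes over. There, the induction hypothesis for $\mathcal I_k$ is applied to the step functions of a $(k+1)$-ramified recursion because their *arguments* have tier at most $k$. Their *definitions*, however, may still use tier $k+1$. An example is $h(y)=f(aa,y)$, where $f$ is defined by $(k+1)$-ramified recursion and $aa$ is a constant of tier $k+1$. An induction on $k$ needs an extra argument for such definitions.

The product needs none, since every tier above those of the arguments contributes the factor $1$. In fact, the missing statement follows from the Theorem. If $f\in\mathcal I_k$ has output of tier $0$ and arguments of tier at most $\ell\le k$, then $N_k(x)=N_\ell(x)$, so $f\in\mathcal I_\ell$.

**Scope.** The last section of [4] proposes a typed $\lambda$-calculus and states that its tier-$k$ functions also form $\mathrm{DTIME}(n^k)$. I do not claim this separate statement, because it fails for the calculus as printed. In the notation of [4], the term $\mathbf{diag}_1\,g\,\underline1\,x\,x\,y$ computes $g^{|x|}(y)$, and the typing rules allow $g$ to contain $x$. Hence
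$$\lambda x.\ \mathbf{diag}_1\,\bigl(\mathbf{diag}_1\,(\mathbf A\,\underline0)\,\underline1\,x\,x\bigr)\,\underline1\,x\,x\,(\mathbf 0\,\underline0)$$
represents $x\mapsto a^{|x|^2}$ at tier $1$. This function is not in $\mathrm{DTIME}(n)$, since one step increases the maximum register length by at most one. The example does not affect the main theorem, as strict ramification forbids this nesting in $\mathcal I_1$.

## References

[1] S. Bellantoni and S. Cook, *A new recursion-theoretic characterization of the polytime functions*, Computational Complexity 2 (1992), 97–110.

[2] E. Covino and G. Pani, *Predicative recursion, diagonalization, and slow-growing hierarchies of time-bounded programs*, 2015. https://ricerca.uniba.it/handle/11586/147048

[3] D. Leivant, *Ramified recurrence and computational complexity I: Word recurrence and poly-time*, in Feasible Mathematics II, Birkhäuser, 1995, 320–343.

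[4] J.-Y. Marion, *On tiered small jump operators*, Logical Methods in Computer Science 5 (1:7) (2009), 1–19. arXiv:0903.2410.

[5] A. R. Meyer and D. M. Ritchie, *The complexity of loop programs*, Proceedings of the 22nd ACM National Conference, 1967, 465–469.
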